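\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{{\bf Rees bundles and polynomial maps of quadrics\\ by elementary patching}}
\author{Claude}
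\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Asok, Fasel and Hopkins that the rank $2$ bundles of Rees become algebraic on a Jouanolou device of projective space, and that the classes $\alpha_1$ and $\alpha_1^2$ have polynomial representatives. The construction works over $\Z[e^{2\pi i/p}]$ and uses no motivic homotopy theory. Its deepest algebraic input is the Quillen--Suslin theorem.
\end{abstract}

\section{Introduction}
Let $X$ be a smooth complex variety. An algebraic vector bundle on $X$ has an underlying topological bundle on $X(\C)$, and one would like to know which topological bundles arise in this way. For bundles of small rank on $\PP^n$, a first step is to ask the question on a {\em Jouanolou device}, that is, on an affine variety which is a torsor under a vector bundle over $\PP^n$. We use the scheme $X_n$ of idempotent $(n+1)\times(n+1)$ matrices of rank one, which maps to $\PP^n$ by $P\mapsto\operatorname{im}P$. Any other Jouanolou device maps to $X_n$ over $\PP^n$, so the choice does not matter. A topological bundle on $\CP^n$ is called {\em motivic} if its pullback to $X_n(\C)$ underlies an algebraic bundle.

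Fix a prime $p$. Serre showed that the $p$-primary components of $\pi_{2p}(S^3)$ and $\pi_{4p-3}(S^3)$ have order $p$, and that if $\alpha_1$ generates the first, then $\alpha_1^2:=\alpha_1\circ\Sigma^{2p-3}\alpha_1$ generates the second \cite{Serre}. Take the rank $2$ bundle on $S^{4p-2}$ with clutching function $\alpha_1^2$, and pull it back along the collapse map $\CP^{2p-1}\to S^{4p-2}$. The result is the {\em Rees bundle} $\xi_p$. Its Chern classes vanish, but it is non-trivial \cite{Rees} (see \cite{AR} for $p=2$). Asok, Fasel and Hopkins proved that $\xi_p$ is motivic \cite[Theorems 4 and 2.2.15]{AFH}. We give a short proof of their theorem in the following form, where
\[
\zeta=e^{2\pi i/p},\qquad \Lambda=\Z[\zeta]\subset\C .
\]

\begin{thmintro}[See Theorem~\ref{thm:rees} and Proposition~\ref{prop:fields}]
\label{intro:rees}
For every prime $p$ there is a rank $2$ vector bundle on $X_{2p-1}$, defined over $\Lambda$, whose underlying topological bundle is the pullback of $\xi_p$. It is non-trivial over every field of characteristic different from $p$ that contains a primitive $p$-th root of unity.
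\end{thmintro}

A related problem, raised by Wood \cite{Wood}, is to represent elements of the homotopy groups of spheres by morphisms of complex affine quadrics. For $x,y\in\A^n$ put $x\cdot y=\sum x_iy_i$, and set
\[
Q_{2n-1}=\{x\cdot y=1\}\subset\A^{2n},\qquad Q_{2n}=\{x\cdot y=z(1-z)\}\subset\A^{2n+1}.
\]
Over $\C$, the quadric $Q_n$ is the complexified $n$-sphere. Our argument also gives the second main result of Asok, Fasel and Hopkins \cite[Theorems 7 and 2.2.12]{AFH}.

\begin{thmintro}[See Theorem~\ref{thm:maps} and Proposition~\ref{prop:fields}]
\label{intro:wood}
For every prime $p$ and every $i\geq0$, the classes $\Sigma^{2i}\alpha_1$ and $\alpha_1^2$ are represented by morphisms $Q_{2p+2i}\to Q_{3+2i}$ and $Q_{4p-3}\to Q_3$ defined over $\Lambda$. These morphisms are non-constant over every field as in Theorem~\ref{intro:rees}.
\end{thmintro}

\begin{remintro}
The proof in \cite{AFH} works over fields that are not formally real. It relies on a theory of localization for motivic spaces and a $p$-local splitting of $\SL_p$ \cite{AFHloc}, on the computation of a non-stable $\A^1$-homotopy sheaf of $\SL_p$ \cite{AF}, on Morel's description of maps between motivic spheres \cite{Morel}, and on affine representability \cite{AHW}. None of these is used here. We do not compare our classes with those of \cite{AFH} in the $\A^1$-homotopy category, and we say nothing about descent to $\PP^{2p-1}$.
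\end{remintro}

\begin{remintro}
Two later papers are closely related. Fasel and Hornslien \cite{FH} treat the prime $2$, where they find explicit formulas over $\Z$ for a morphism $Q_4\to Q_3$ and for the bundle on $X_3$. Asok, Bachmann and Hopkins \cite{ABH} present much more general results over $\C$: every element of $\pi_n(S^m)$ has a polynomial representative, and every topological bundle on $X_n$ has a unique algebraic structure. The proof they outline uses the motivic Freudenthal suspension theorem and the resolution of the Wilson space hypothesis. Our method does not give these general results.
\end{remintro}

\subsubsection*{Outline of the method}
The main step is Proposition~\ref{prop:factorial}: {\em any} pointed morphism $X_{n-1}\to\SL_2$ becomes null-homotopic when evaluated on a unimodular row of the form $(x_1,x_2^2,\ldots,x_n^n)$. We use this twice. For $n<p$ it lets us extend a map $X_1\times{\mathbb G}_m\to\SL_2$ of degree $\pm1$ over $X_{p-1}\times{\mathbb G}_m$, one cell at a time, while keeping the degree prime to $p$. The extension is the transition function of a rank $2$ bundle on $Q_{2p+1}$. For $n=p$ the proposition trivializes a pullback of this bundle. With the help of $\zeta$ we then find a bundle on $Q_{2p}$ with two trivializations, whose ratio represents $\alpha_1$. Substituting one construction into the other gives $\alpha_1^2$.

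Several of the ideas come from elsewhere. The row $(x_1,x_2^2,\ldots,x_n^n)$ is familiar from Suslin's $n!$ theorem \cite{Suslin}, although we do not use that theorem. Proposition~\ref{prop:factorial} is modelled on a fact from topology: $n!$ times the Hopf map $S^{2n-1}\to\CP^{n-1}$ is a higher Whitehead product \cite{Porter}, and so has trivial suspension. The factorization of $\alpha_1$ through $\Sigma\CP^{p-1}$ is classical. Our way of clearing denominators is Quillen's \cite{Quillen}. The use of a root of unity to change the source quadric is the {\em weight shifting} of \cite[\S2.1]{AFH}, made explicit for $p=2$ in \cite{FH}; Proposition~\ref{prop:shift} is a version of it for bundles. The formulas for suspending a morphism of quadrics and for the collapse map also appear in \cite{FH}.

\subsubsection*{Conventions}
Rings are commutative, and schemes are over $\Z$ unless another base is given. We write $A[Y]$ for the coordinate ring of an affine scheme $Y$ over $A$. A row $x\in R^n$ is {\em unimodular} if there is a point $(x,y)\in Q_{2n-1}(R)$; we call $x$ {\em the row of} this point. We identify $Q_3$ with $\SL_2$ so that $x$ is the first row of the matrix. The base point of $X_{n}$ is $\ast=\diag(1,0,\ldots,0)$, and $X_{n-1}\subset X_n$ is the upper left block. Define
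\[
\gamma\colon Q_{2n-1}\longrightarrow X_{n-1},\qquad \gamma(x,y)=(x_iy_j)_{i,j}.
\]

The conditions $y=\bar x$ and $z\in\R$ cut out a round sphere $S^n\subset Q_n(\C)$, and the Hermitian matrices form a copy of $\CP^n$ in $X_n(\C)$. Both are deformation retracts, and $\gamma$ restricts to the Hopf map. For $n\geq3$, a rank $2$ bundle $E$ on $Q_n(\C)$ has a clutching class $[E]\in\pi_{n-1}(\GL_2(\C))=\pi_{n-1}(S^3)$.

The Quillen--Suslin theorem says that a vector bundle on affine space over a Dedekind domain is extended from the base (see \cite{Quillen} or \cite[Chapter V]{Lam}). We use the consequence that {\em a vector bundle on $\A^N_\Lambda$ with trivial determinant is trivial}. \'Etale homotopy theory enters only in Proposition~\ref{prop:fields}, to carry non-triviality from $\C$ to other fields.

\section{Proofs of the theorems}
\subsection{Null matrices and factorial rows}
The goal of this subsection is to construct morphisms $X_n\times{\mathbb G}_m\to\SL_2$ whose degree has no prime factor larger than $n$. The only homotopies we need are polynomial paths of matrices.

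\subsubsection*{Clearing denominators}

\begin{defn}
A matrix $g\in\SL_2(R)$ is {\em null} if there is $H\in\SL_2(R[s])$ with $H(0)=1$ and $H(1)=g$. For $e\in R$, we say that $g$ is {\em $e$-null} if $H$ can be chosen with $H\equiv1\bmod e$.
\end{defn}

The null matrices form a normal subgroup, as do the $e$-null matrices. Ring homomorphisms preserve null matrices, and $G(0)^{-1}G(1)$ is null for every $G\in\SL_2(R[s])$. The first lemma is Quillen's splitting argument.

\begin{lem}
\label{lem:split}
Let $a$ and $b$ be non-zero comaximal elements of a domain $R$. Every null matrix $g\in\SL_2(R_{ab})$ is a product $g_1g_2$ of null matrices $g_1\in\SL_2(R_a)$ and $g_2\in\SL_2(R_b)$.
\end{lem}

\begin{proof}
Let $H$ be a path from $1$ to $g$, and write $H(s)H(s')^{-1}=1+(s-s')M(s,s')$. Choose $N$ so that $(ab)^NM$ has entries in $R[s,s']$, and choose $\lambda\in a^NR$ with $1-\lambda\in b^NR$. Then
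\[
H(s)H(\lambda s)^{-1}=1+(1-\lambda)sM(s,\lambda s)\qquad\text{and}\qquad H(\lambda s)=1+\lambda sM(\lambda s,0)
\]
have entries in $R_a[s]$ and $R_b[s]$ respectively. Both equal $1$ at $s=0$, and their product is $H(s)$.
\end{proof}

\begin{lem}
\label{lem:local}
Let $R$ be a domain, $e\in R$, and $(x_1,\ldots,x_n)$ a unimodular row over $R$. If $D\in\SL_2(R[s_1,\ldots,s_n])$ satisfies
\[
D\equiv1 \mod e\,(1-s_1x_1)\cdots(1-s_nx_n),
\]
then $D(0)$ is $e$-null.
\end{lem}

\begin{proof}
For $\sigma\in R^n$, the path $D(s\sigma)^{-1}D(0)$ shows that $D(\sigma)^{-1}D(0)$ is $e$-null. It therefore suffices to find one $\sigma$ such that $D(\sigma)$ is $e$-null. Choose $y$ with $x\cdot y=1$, and put $a=1-x_ny_n$. If $a=0$, as happens when $n=1$, then $D(0,\ldots,0,y_n)=1$.

Otherwise $(x_1,\ldots,x_{n-1})$ is unimodular over the domain $R_a[s_n]$. Apply induction on $n$ over this ring, with $e(1-s_nx_n)$ in place of $e$. We get a path
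\[
H=1+e(1-s_nx_n)M
\]
from $1$ to $D(0,\ldots,0,s_n)$, where $M$ has entries in $R_a[s_n,s]$. Choose $N$ so that $a^NM$ has entries in $R[s_n,s]$, and substitute $\sigma_n=y_n(1+a+\cdots+a^{N-1})$ for $s_n$. Since $1-\sigma_nx_n=a^N$, the path now has entries in $R[s]$, and it shows that $D(0,\ldots,0,\sigma_n)$ is $e$-null.
\end{proof}

\subsubsection*{Factorial rows}
Let $A$ be a domain, let $n\geq2$, and let $f\in\SL_2(A[X_{n-1}])$ satisfy $f(\ast)=1$. Given a unimodular row $x$ of length $n$ over an $A$-algebra $R$, choose $y$ with $x\cdot y=1$ and set
\[
f[x]:=\text{the class of }f(\gamma(x,y))\text{ in }\SL_2(R)/\{\text{null matrices}\}.
\]
This does not depend on $y$, because two choices are joined by a straight line. If $x(s)$ is unimodular over $R[s]$, then $f[x(0)]=f[x(1)]$. In particular, $f[x]$ is unchanged by elementary operations on $x$, so $f[x]=1$ whenever some entry of $x$ is $\pm1$.

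The next lemma uses the classical triangular generators of the ideal of symmetric polynomials.

\begin{lem}
\label{lem:symmetric}
Let $x\in R^n$ be unimodular, and define $\bar c\in R^n$ by $\prod_{i}(1-x_iT)=1-\sum_{j=1}^n\bar c_jT^j$. Then $\bar c$ is unimodular and $f[\bar c]=f[x_1,x_2^2,\ldots,x_n^n]$.
\end{lem}

\begin{proof}
Write $\prod_{i\geq j}(1-x_iT)^{-1}=\sum_{m\geq0}h_{j,m}T^m$. The product of this series with $1-\sum\bar c_lT^l$ is a polynomial of degree less than $j$, so
\[
h_{j,j}=\bar c_j+\sum_{0<l<j}h_{j,j-l}\,\bar c_l .
\]
Thus $(h_{1,1},\ldots,h_{n,n})$ is obtained from $\bar c$ by elementary operations. On the other hand, $h_{j,j}=x_j^j+r_j$ with $r_j\in(x_{j+1},\ldots,x_n)$. The row $(x_j^j+sr_j)_j$ is unimodular over $R[s]$, since a prime ideal containing its entries would contain $x_n,x_{n-1},\ldots,x_1$ in turn. Now compare $s=0$ and $s=1$.
\end{proof}

\begin{prop}
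\label{prop:factorial}
For every unimodular row $x$ over an $A$-algebra, $f[x_1,x_2^2,\ldots,x_n^n]=1$.
\end{prop}

The idea is that $\bar c$ extends to a morphism $(\PP^1)^n\smallsetminus0\to\PP^{n-1}$. By taking iterated differences, we make the pullback of $f$ equal to $1$ on each divisor at infinity, and then Lemma~\ref{lem:local} applies.

\begin{proof}
It is enough to treat the universal row, over the domain $R=A[Q_{2n-1}]$. Put
\[
B=R[w_i,s_i,v_i: 1\leq i\leq n]/(s_ix_i+v_iw_i-1: 1\leq i\leq n).
\]
Grade $B$ by $\Z^n$, giving $x_i,w_i$ the $i$-th basis vector as degree and $y_i,s_i,v_i$ its negative. Let $B_0$ be the subring of degree zero. Define $c_1,\ldots,c_n\in B$ by
\begin{equation}
\label{eqn:c}
\prod_{i=1}^n(w_i-x_iT)=w_1\cdots w_n-\sum_{j=1}^nc_jT^j.
\end{equation}
Over any residue field of $B$, every factor on the left is non-zero and at least one is non-constant. Hence $c$ is unimodular, say $c\cdot c'=1$. Each $c_j$ has degree $(1,\ldots,1)$, so we may take each $c_j'$ homogeneous of the opposite degree. Then
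\[
F:=f(\gamma(c,c'))\in\SL_2(B_0).
\]

Let $\rho_i$ be the $A$-algebra endomorphism of $B$ that fixes the variables of index different from $i$ and sends
\[
(x_i,\,w_i,\,y_i,\,s_i,\,v_i)\longmapsto(1,\,0,\,x_iy_i,\,1,\,x_iv_i).
\]
These endomorphisms respect the defining relations, commute with one another, and preserve $B_0$. Moreover,
\begin{equation}
\label{eqn:rho}
\rho_i(b)\equiv b \mod w_iB\qquad\text{for all }b\in B_0.
\end{equation}
Indeed, in a monomial of degree zero that does not involve $w_i$, the variables of index $i$ form a product of powers of $x_iy_i$, $x_iv_i$ and $x_is_i$. The first two are fixed by $\rho_i$, and $\rho_i(x_is_i)=1\equiv x_is_i \bmod w_i$.

Set $F_0=F$ and $F_i=F_{i-1}\,\rho_i(F_{i-1})^{-1}$ for $1\leq i\leq n$. Then $F_i\equiv1\bmod w_j$ for each $j\leq i$. For $j=i$ this is \eqref{eqn:rho}, and for $j<i$ it follows by induction because $\rho_i(w_j)=w_j$. Let $D$ be the image of $F_n$ under
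\[
B\longrightarrow R[s_1,\ldots,s_n],\qquad v_i\mapsto1,\quad w_i\mapsto1-s_ix_i.
\]
Each $1-s_ix_i$ is prime, since the quotient by it is a polynomial ring over $R_{x_i}$, and none of these elements divides another. So $D\equiv1$ modulo their product, and $D(0)$ is null by Lemma~\ref{lem:local}.

Finally, $F_n$ is the product of $F$ and matrices $\rho_S(F)^{\pm1}$, where $\rho_S=\prod_{i\in S}\rho_i$ and $S\neq\varnothing$. To compute $D(0)$ we set all $s_i=0$ and $v_i=w_i=1$. The row $c$ then becomes $\bar c$. The image of \eqref{eqn:c} under $\rho_S$ becomes $(-T)^{|S|}\prod_{i\notin S}(1-x_iT)$, so the row $\rho_S(c)$ acquires an entry $\pm1$, and $\rho_S(F)$ becomes null. Therefore $f[\bar c]$ is the class of $D(0)$, which is trivial. We conclude by Lemma~\ref{lem:symmetric}.
\end{proof}

\subsubsection*{Extending over projective space}
From now on $A=\Z[t,t^{-1}]$, so that $f\in\SL_2(A[X_n])$ is a morphism $f(P,t)$ from $X_n\times{\mathbb G}_m$ to $\SL_2$. Its {\em degree} is the integer given by
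\[
f^*\colon \Z= H^3(\SL_2(\C))\longrightarrow H^3(\CP^n\times S^1)=\Z .
\]
The degree is additive for pointwise products, and it can be computed on $X_1\times{\mathbb G}_m$. It vanishes if $f$ is null, or if $f$ depends on only one of $P$ and $t$.

\begin{prop}
\label{prop:extend}
For every $n\geq1$ there is $f_n\in\SL_2(A[X_n])$ of degree $\pm\,1!\,2!\cdots n!$ with $f_n(\ast,t)=f_n(P,1)=1$.
\end{prop}

\begin{proof}
Take $f_1(P,t)=(1+(t-1)P)\diag(t^{-1},1)$. This induces the usual homeomorphism $\CP^1\wedge S^1\to\mathrm{SU}(2)$, so it has degree $\pm1$.

Suppose $f_{n-1}$ is given, and let $d=n!$. A torsor under a vector bundle over an affine scheme has a section, so the endomorphism $[x_1^d:\cdots:x_n^d]$ of $\PP^{n-1}$ lifts to an endomorphism $\psi$ of $X_{n-1}$. The morphism $g=f_{n-1}\circ\psi$ has degree $d\cdot\deg f_{n-1}$. For any point $(x,y)$ of $Q_{2n-1}$ over an $A$-algebra, $g(\gamma(x,y))$ represents $f_{n-1}[x_1^d,\ldots,x_n^d]$. Since $x_j^d=(x_j^{d/j})^j$, Proposition~\ref{prop:factorial} shows that $g(\gamma(x,y))$ is null.

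On $X_n$, let $z=P_{n+1,n+1}$. The formula $r(P)=(P_{ij}/(1-z))_{i,j\leq n}$ retracts the open set $\{z\neq1\}$ onto $X_{n-1}$. Where $z$ is also invertible, the vanishing of the $2\times2$ minors of $P$ gives $r=\gamma(x,y)$ with
\[
x_i=P_{i,n+1},\qquad y_i=\frac{P_{n+1,i}}{z(1-z)}.
\]
Thus $g\circ r$ is null on $\{z(1-z)\neq0\}$. By Lemma~\ref{lem:split} it factors there as $g_1g_2$, with $g_1$ null on $\{z\neq1\}$ and $g_2$ defined on $\{z\neq0\}$. The matrices $g_1^{-1}\cdot(g\circ r)$ and $g_2$ glue to some $f\in\SL_2(A[X_n])$. On $X_{n-1}$ it differs from $g$ by a null matrix, so $\deg f=\deg g$. Now put
\[
f_n(P,t)=f(P,t)\,f(\ast,t)^{-1}f(\ast,1)\,f(P,1)^{-1}.\qedhere
\]
\end{proof}

\subsection{Constructing bundles and morphisms}
We now use $f_{p-1}$ to realize $\alpha_1$, first by a bundle on $Q_{2p+1}$ and then by a morphism from $Q_{2p}$.

\subsubsection*{A rank $2$ bundle on $Q_{2p+1}$}
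Give $Q_{2p+1}$ the coordinates $(x_0,\ldots,x_p;y_0,\ldots,y_p)$. It has the endomorphism
\[
\varphi(x;y)=(x_0,\ldots,x_{p-1},x_p^p\,;\,\kappa y_0,\ldots,\kappa y_{p-1},y_p^p),\qquad \kappa=\sum_{i=0}^{p-1}(x_py_p)^i,
\]
which has topological degree $p$.

\begin{prop}
\label{prop:bundle}
There is a rank $2$ bundle $E$ on $Q_{2p+1}$ with trivial determinant such that $\varphi^*E$ is trivial and $[E]\in\pi_{2p}(S^3)$ has order $p$.
\end{prop}

\begin{proof}
Put $f=f_{p-1}$ and $q=1-x_0y_0$. Let $E_0$ be obtained by gluing trivial bundles on $\{q\neq0\}$ and $\{x_0\neq0\}$ with the transition matrix
\[
f\bigl(\gamma(x_1,\ldots,x_p;\,y_1/q,\ldots,y_p/q),\,x_0\bigr).
\]
Choose an endomorphism $\mu$ of $Q_{2p+1}$ with row $(x_0,x_1,x_2^2,\ldots,x_{p-1}^{p-1},x_p)$. It has degree $(p-1)!$. Set $E=\mu^*E_0$.

The bundle $\varphi^*E=(\mu\varphi)^*E_0$ is glued from trivial bundles on $\{(\mu\varphi)^*q\neq0\}$ and $\{x_0\neq0\}$. Regard the coordinate ring of the intersection as an $A$-algebra by $t\mapsto x_0$. The transition matrix then represents $f[x_1,x_2^2,\ldots,x_p^p]$, so it is null by Proposition~\ref{prop:factorial}. By Lemma~\ref{lem:split}, $\varphi^*E$ is trivial. In particular $p[E]=0$.

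It remains to show that $[E]\neq0$. The morphism $f$ induces a map $\bar f\colon\Sigma\CP^{p-1}=\CP^{p-1}\wedge S^1\to\SL_2(\C)$. View $S^{2p+1}$ as the join $S^{2p-1}*S^1$. The bundle $E_0$ is trivialized on the two halves of the join, and its transition function on $S^{2p-1}\times S^1$ is homotopic to $f\circ(\gamma\times1)$. Since the collapse $S^{2p-1}*S^1\to\Sigma(S^{2p-1}\wedge S^1)$ is a homotopy equivalence, $[E_0]=\pm[\bar f\circ\Sigma\gamma]$. Hence $[E]=\pm[g\circ\Sigma\gamma]$, where $g$ is the pointwise $(p-1)!$-th power of $\bar f$. The degree of $g$ is prime to $p$.

If $[E]=0$, then $g$ extends over the mapping cone $\Sigma\CP^p$ of $\Sigma\gamma$. Let $h$ generate $H^2(\CP^p;\Z/p)$. The class $\Sigma h$ is then pulled back from $\SL_2(\C)\simeq S^3$, so it is killed by the Steenrod operation $\mathcal P^1$ (by $\mathrm{Sq}^2$ if $p=2$). But $\mathcal P^1(\Sigma h)=\Sigma(h^p)\neq0$.
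\end{proof}

\subsubsection*{Comparing two trivializations}
We will recognize suspensions by means of the following observation.

\begin{lem}
\label{lem:suspension}
Let $S\subset\C^a\times\R^b$ be a round sphere with center in $0\times\R^b$, let $u\colon S\to\C^a$ be the projection, and let $S_0=u^{-1}(0)$. If $\nu\colon S\to\C^c$ is continuous and has no zero on $S_0$, then $(u,\nu)\colon S\to\C^{a+c}\smallsetminus0$ represents, up to sign, the $2a$-fold suspension of $\nu\colon S_0\to\C^c\smallsetminus0$.
\end{lem}

\begin{proof}
By linear interpolation, the homotopy class of $(u,\nu)$ depends only on $\nu|_{S_0}$. If we extend $\nu|_{S_0}$ radially to $\R^b$ and use the extension in place of $\nu$, then $(u,\nu)$ is the join of $\nu|_{S_0}$ with the identity of $S^{2a-1}$.
\end{proof}

Two trivializations of a rank $2$ bundle on $Q_n$ differ by a morphism $Q_n\to\GL_2$. Dividing its first row by its determinant gives a morphism $Q_n\to\SL_2$, which we call their {\em ratio}. For $n\geq2$ the division does not change the class in $\pi_n(S^3)$.

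\begin{prop}
\label{prop:shift}
There is a morphism $\beta\colon Q_{2p}\to\SL_2$ over $\Lambda$ with $[\beta]=\pm[E]$ in $\pi_{2p}(S^3)$.
\end{prop}

\begin{proof}
Write $Q_{2p}=\{u\cdot v=z(1-z)\}\subset\A^{2p+1}$, with $u,v\in\A^p$. Put $\ell=1+(\zeta-1)z$ and $\ell'=1+(\zeta^{-1}-1)z$. The polynomials $\ell\ell'$, $\ell^p$ and $\ell'^p$ take the value $1$ at $z=0$ and at $z=1$. So there are $m,a,a'\in\Lambda[z]$ with
\[
\ell\ell'=1-z(1-z)m,\qquad \ell^p=1+z(1-z)a,\qquad \ell'^p=1+z(1-z)a'.
\]
With $q=u\cdot v$, define
\begin{align*}
\iota&\colon Q_{2p}\to Q_{2p+1}, & \iota(u,v,z)&=(u,\ \ell\,;\ mv,\ \ell'),\\
J&\colon\A^{2p+1}\to Q_{2p+1}, & J(u,v,z)&=(u,\ 1+qa\,;\ -(a+a'+qaa')v,\ 1+qa').
\end{align*}
On $Q_{2p}$ we have $J=\varphi\iota$. Indeed, both have the form $(u,\ell^p;rv,\ell'^p)$, and the equation $rq+(\ell\ell')^p=1$ determines $r$ in the domain $\Lambda[Q_{2p}]$. The bundle $\varphi^*E$ is trivial by Proposition~\ref{prop:bundle}, and $J^*E$ is trivial by the Quillen--Suslin theorem. We obtain two trivializations of $(\varphi\iota)^*E$. Let $\beta$ be their ratio.

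To find its class, fill in $S^{2p}$ by the ball
\[
\Delta=\{(u,\bar u,z): z\in\R,\ |u|^2\leq z(1-z)\}\subset\C^{2p+1}.
\]
Choose a continuous function $\lambda\colon\Delta\to\C$ equal to $\ell(z)$ on $S^{2p}$ and to $e^{2\pi iz/p}$ on the axis $u=0$. This is possible because the two prescriptions agree at the ends of the axis. The row $(u,\lambda)$ vanishes nowhere. Since $Q_{2p+1}(\C)\to\C^{p+1}\smallsetminus0$ is a bundle of affine spaces, $\iota|_{S^{2p}}$ extends to a continuous map $\bar\iota\colon\Delta\to Q_{2p+1}(\C)$ with this row. The maps $\varphi\bar\iota$ and $J$ glue to
\[
\delta\colon \Delta\cup_{S^{2p}}\Delta\longrightarrow Q_{2p+1}(\C).
\]
Our two trivializations extend over the respective copies of $\Delta$, so $[\beta]=\pm[\delta^*E]$.

Identify the source of $\delta$ with the round sphere $\{|u|^2+w^2=z(1-z)\}\subset\C^p\times\R^2$. The row of $\delta$ has the form $(u,\nu)$. The circle $u=0$ consists of two copies of the axis, and $\nu$ equals $e^{2\pi iz}$ on the first and $1$ on the second. Its winding number is $\pm1$, so $\delta$ has degree $\pm1$ by Lemma~\ref{lem:suspension}.
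\end{proof}

\subsubsection*{Polynomial representatives}

\begin{thm}
\label{thm:maps}
Over $\Lambda$ there exist:
\begin{enumerate}
\item for each $i\geq0$, a morphism $Q_{2p+2i}\to Q_{3+2i}$ representing $\Sigma^{2i}\alpha_1$;
\item a rank $2$ bundle $V$ on $Q_{4p-2}$ with trivial determinant and $[V]=\alpha_1^2$;
\item a morphism $Q_{4p-3}\to Q_3$ representing $\alpha_1^2$.
\end{enumerate}
\end{thm}

\begin{proof}
The classes $[E]$ and $[\beta]$ have order $p$, so they are multiples of $\alpha_1$ by integers prime to $p$. Replacing $\beta$ by its pointwise $r$-th power multiplies each class constructed below by $r$. It is therefore enough to obtain each class up to a factor prime to $p$.

(1) Write the coordinates of $Q_{2p}$ as $x_1,\ldots,x_p,y_1,\ldots,y_p,z$, and lift the first row of $\beta$ to polynomials $b_1,b_2$ in these variables. The row
\[
(b_1,b_2,x_{p+1},\ldots,x_{p+i})
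\]
is unimodular on $Q_{2p+2i}$, because the equation of $Q_{2p}$ holds wherever its last $i$ entries vanish. It is thus the row of a morphism $\beta_i\colon Q_{2p+2i}\to Q_{3+2i}$. By Lemma~\ref{lem:suspension}, $[\beta_i]=\pm\Sigma^{2i}[\beta]$.

(2) Let $V$ be the pullback of $E$ along $\beta_{p-1}\colon Q_{4p-2}\to Q_{2p+1}$. Then $[V]=\pm[E]\circ\Sigma^{2p-3}[\beta]$. Composition with a suspension is bilinear, so this is a multiple of $\alpha_1^2$ by an integer prime to $p$.

(3) Put $n=2p-1$ and $q=x\cdot y$. The two morphisms $\A^{2n}\to Q_{2n}$ given by
\[
j_0(x,y)=(x,(1-q)y,q),\qquad j_1(x,y)=(x,0,1)
\]
agree on $Q_{2n-1}$. By the Quillen--Suslin theorem we may trivialize $j_0^*V$ and $j_1^*V$, and the ratio is a morphism $Q_{2n-1}\to\SL_2$. Its class is $\pm[j^*V]$, where $j\colon S^{2n}\to Q_{2n}(\C)$ is glued from the restrictions of $j_0$ and $j_1$ to the ball $\{y=\bar x,\ |x|\leq1\}$. The map $j$ meets the closed complex submanifold $\{x=0,\ z=0\}$ only at the center of the first ball, and does so transversally. Hence $j$ has degree $\pm1$, and the ratio has class $\pm[V]$.
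\end{proof}

\subsubsection*{The bundles of Rees}
The last diagonal entry of the equation $P^2=P$ shows that
\[
x_i=P_{i,n+1},\qquad y_i=P_{n+1,i},\qquad z=P_{n+1,n+1}
\]
defines a morphism $\chi_n\colon X_n\to Q_{2n}$.

\begin{thm}
\label{thm:rees}
The rank $2$ algebraic vector bundle $\mathscr E_p=\chi_{2p-1}^*V$ on $X_{2p-1}$ is defined over $\Lambda$, and its underlying topological bundle is the pullback of $\xi_p$.
\end{thm}

\begin{proof}
On Hermitian matrices, $\chi_n$ sends $\CP^{n-1}=\{z=0\}$ to a point of $S^{2n}$, and maps the complement homeomorphically onto the rest of the sphere. So it restricts to the collapse map $\CP^n\to S^{2n}$. Since $[V]=\alpha_1^2$, the restriction of $\mathscr E_p$ to the deformation retract $\CP^{2p-1}$ is $\xi_p$.
\end{proof}

\subsubsection*{Other base fields}
Let $k$ be a field of characteristic different from $p$. A primitive $p$-th root of unity in $k$ makes it a $\Lambda$-algebra, so all our constructions specialize to $k$. As in \cite{AFH}, we detect them there by \'etale homotopy theory.

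\begin{prop}
\label{prop:fields}
Over such a field $k$, the morphisms of Theorem~\ref{thm:maps} are non-constant and the bundle $\mathscr E_p$ is non-trivial.
\end{prop}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $O$ be the strict henselization of $\Lambda$ at the geometric point $\Lambda\to k$, and extend the inclusion $\Lambda\subset\C$ to $O$. Let $Y$ be a Grassmannian, or $X_n$, or $Q_n$ with $n\geq2$. The maps $Y_k\to Y_O\leftarrow Y_\C$ induce isomorphisms on \'etale cohomology with $\Z/p$ coefficients. For Grassmannians this is smooth and proper base change. For $X_n$ one also uses homotopy invariance. For $Q_n$ one uses the Gysin sequence, since $Q_n$ is the complement of a smooth hyperplane section in a smooth projective quadric. In each case $H^1$ vanishes. By \cite[Theorems 4.3 and 12.9]{AM}, the $p$-completed \'etale homotopy type of $Y_k$ is therefore the $p$-completion of $Y(\C)$, compatibly with morphisms defined over $\Lambda$.

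Consequently, if a $\Lambda$-morphism between two such schemes is joined to a constant by a polynomial homotopy over $k$, then the map on complex points is null after $p$-completion. The classes $\Sigma^{2i}\alpha_1$ and $\alpha_1^2$ have order $p$ and survive $p$-completion. This proves the first assertion.

Put $n=2p-1$, and let $\sigma_1,\ldots,\sigma_N$ generate $\mathscr E_p$. The sections $(\sigma_1,\ldots,\sigma_N,0,0)$ define a classifying morphism from $X_n$ to a Grassmannian. If $\mathscr E_p$ had a basis $e_1,e_2$ over $k$, then $((1-s)\sigma_1,\ldots,(1-s)\sigma_N,se_1,se_2)$ would join this morphism to a constant. The classifying map of $\xi_p$ would then be null after $p$-completion. To exclude this, consider the exact sequence
\[
[\Sigma\CP^{n-1},\BU(2)]\xrightarrow{\ (\Sigma\gamma)^*\ }\pi_{2n}(\BU(2))\longrightarrow[\CP^n,\BU(2)].
\]
The middle group is finite abelian. The first is finite nilpotent, because the odd homotopy groups of $\BU(2)$ are finite. Completing $\BU(2)$ at $p$ replaces these two groups by their Sylow $p$-subgroups. Since $\xi_p$ is non-trivial, the element $\alpha_1^2$ of order $p$ is not in the image of $(\Sigma\gamma)^*$, and this remains true after completion.
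\end{proof}

\begin{footnotesize}
\begin{thebibliography}{AHW17}

\bibitem[ABH26]{ABH}
A.~Asok, T.~Bachmann, and M.~J. Hopkins.
\newblock Algebraic vs.\ analytic: a survey.
\newblock arXiv:2607.26190, 2026.

\bibitem[AF14]{AF}
A.~Asok and J.~Fasel.
\newblock Algebraic vector bundles on spheres.
\newblock {\em J. Topol.}, 7(3):894--926, 2014.

\bibitem[AFH20]{AFH}
A.~Asok, J.~Fasel, and M.~J. Hopkins.
\newblock Algebraic vector bundles and $p$-local $\A^1$-homotopy theory.
\newblock arXiv:2008.03363, 2020.

\bibitem[AFH22]{AFHloc}
A.~Asok, J.~Fasel, and M.~J. Hopkins.
\newblock Localization and nilpotent spaces in $\A^1$-homotopy theory.
\newblock {\em Compos. Math.}, 158(3):654--720, 2022.

\bibitem[AHW17]{AHW}
A.~Asok, M.~Hoyois, and M.~Wendt.
\newblock Affine representability results in $\A^1$-homotopy theory, I and II.
\newblock {\em Duke Math. J.}, 166(10):1923--1953, 2017, and {\em Geom. Topol.}, 22(2):1181--1225, 2018.

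\bibitem[AM69]{AM}
M.~Artin and B.~Mazur.
\newblock {\em Etale homotopy}, volume 100 of {\em Lecture Notes in Math.}
\newblock Springer, Berlin, 1969.

\bibitem[AR76]{AR}
M.~F. Atiyah and E.~Rees.
\newblock Vector bundles on projective $3$-space.
\newblock {\em Invent. Math.}, 35:131--153, 1976.

\bibitem[FH26]{FH}
J.~Fasel and W.~Hornslien.
\newblock Exotic Hopf maps, weight shifting and applications to vector bundles.
\newblock arXiv:2604.12541, 2026.

\bibitem[Lam06]{Lam}
T.~Y. Lam.
\newblock {\em Serre's problem on projective modules}.
\newblock Springer Monographs in Mathematics. Springer, Berlin, 2006.

\bibitem[Mor12]{Morel}
F.~Morel.
\newblock {\em $\A^1$-algebraic topology over a field}, volume 2052 of {\em Lecture Notes in Math.}
\newblock Springer, 2012.

\bibitem[Por67]{Porter}
G.~J. Porter.
\newblock Higher order Whitehead products and Postnikov systems.
\newblock {\em Illinois J. Math.}, 11:414--416, 1967.

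\bibitem[Qui76]{Quillen}
D.~Quillen.
\newblock Projective modules over polynomial rings.
\newblock {\em Invent. Math.}, 36:167--171, 1976.

\bibitem[Ree78]{Rees}
E.~Rees.
\newblock Some rank two bundles on $P_n\mathbf C$, whose Chern classes vanish.
\newblock In {\em Vari\'et\'es analytiques compactes (Nice, 1977)}, volume 683 of {\em Lecture Notes in Math.}, pages 25--28. Springer, Berlin, 1978.

\bibitem[Ser53]{Serre}
J.-P. Serre.
\newblock Groupes d'homotopie et classes de groupes ab\'eliens.
\newblock {\em Ann. of Math. (2)}, 58:258--294, 1953.

\bibitem[Sus77]{Suslin}
A.~A. Suslin.
\newblock Stably free modules.
\newblock {\em Mat. Sb. (N.S.)}, 102(144)(4):537--550, 1977.

\bibitem[Woo93]{Wood}
R.~M.~W. Wood.
\newblock Polynomial maps of affine quadrics.
\newblock {\em Bull. London Math. Soc.}, 25(5):491--497, 1993.

\end{thebibliography}
\end{footnotesize}
\end{document}
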